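\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\MMD}{\textup{MMD}}
\newcommand{\var}{\textup{var}}
\newcommand{\sd}{\textup{sd}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\op}{\textup{op}}
\newcommand{\dK}{d_{\textup{Kol}}}
\allowdisplaybreaks

\begin{document}

\title{Kernel Two-Sample Tests in High Dimension: Optimal Normal Approximation and Exact Power for All Dimension-and-Sample Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} We study the maximum mean discrepancy (MMD) test with an isotropic kernel in the multivariate model of \citet{yan2023}, when the dimension $p$ and the smaller sample size $n_*$ both grow. Existing non-null central limit theorems (CLTs) for this statistic restrict both the alternative and the dimension-and-sample orders. Assuming eight moments and a nondegeneracy condition, we prove a Berry--Esseen bound of the optimal order $n_*^{-1/2}+p^{-1/2}$, uniformly over all alternatives and all orders. Counterexamples show that neither half of the nondegeneracy condition can be dropped. The exact power formula holds at the same rate without that condition. We also determine the population MMD from the cumulants of one-dimensional projections. This gives a necessary and sufficient condition for consistency whenever $n_*$ is polynomial in $p$ and enough moments exist.
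\\
\strut \textbf{Keywords:} Berry--Esseen bound; Cumulant; High dimensionality; Kernel method; Power analysis.

\section{Introduction}
Deciding whether two samples come from one distribution is a basic problem of nonparametric statistics. For multivariate data, two standard tools are the maximum mean discrepancy \citep{gretton2012} and the energy distance \citep{szekely2004}. Both are consistent against fixed alternatives in fixed dimension, and both are now routinely applied to data whose dimension is comparable to the sample size or larger.

Their behavior in high dimension is different. \citet{ramdas2015} found that, against mean shifts, they act like the test of \citet{chen2010}. \citet{chakraborty2021} and \citet{zhu2021} showed that with small samples they respond only to the means and the traces of the covariance matrices. \citet{gao2023} proved a null CLT with a rate and gave sufficient conditions for consistency. \citet{huang2023} approximated general second-order U-statistics by Gaussian quadratic forms, with error of order $n^{-1/14}$ under a moment-ratio hypothesis. For distance covariance, \citet{han2021} obtained a non-null CLT whose rate has exponent $1/6$, for symmetric entries with a density and a Poincar\'e inequality.

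The work closest to ours is \citet{yan2023}, whose results we cite by their numbers in the arXiv version. Let $N$ be the total sample size. Their most general non-null CLT (Theorem 5) fixes an integer $l\ge3$. It requires $4l$ moments, $l$ bounded derivatives of the kernel, balanced samples, $N=o(p^{l-1})$, and a local-alternative condition on each of $l-1$ Taylor terms (their Assumption 8). Under a further condition on moment tensors (their Assumption 9), they deduce that the power is trivial if $N=o(p^{2r-1/2})$ and the first $2r$ moments agree. Three questions remain. Is the statistic asymptotically normal under every alternative, and at what rate? Is there one power formula for all regimes? Exactly which moment discrepancies are detected?

We answer these questions in the same model. First, Theorem \ref{thm-clt} gives the rate $n_*^{-1/2}+p^{-1/2}$ for all alternatives and all $(n,m,p)$. It needs eight moments, three derivatives and a nondegeneracy condition. The last condition is unnecessary when the means and traces are close. Second, neither term of the rate can be improved, and without the nondegeneracy condition the CLT is false (Propositions \ref{prop-rate} and \ref{prop-fail}). Third, the power formula holds at this rate for all alternatives, even where the CLT fails (Theorem \ref{thm-power}). Lastly, Theorem \ref{thm-cum} expresses the population MMD through the first $2r$ cumulants, up to an error that is negligible when $n_*=o(p^{2r-1/2})$. It needs $2r+2$ moments, and no moment matching or tensor condition. Table \ref{tb1} summarizes the consequences for the power.

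\begin{table}[ht]
\centering
\footnotesize
\caption{Quantities that determine the power, for arbitrary alternatives in the model. Here $\sigma\asymp n_*^{-1}p^{-1/2}$ is defined in (\ref{eq-sigma}) and $S_r$ in (\ref{eq-S}).}
\label{tb1}
\medskip
\begin{tabular}{llll}
Dimension-and-sample orders & Features that matter & Explicit quantity & Moments assumed\\
$n_*=o(p^{3/2})$ & means and covariances & $S_1/\sigma$ & $8$\\
$n_*=o(p^{2r-1/2})$ & the first $2r$ cumulants & $S_r/\sigma$ & $\max(8,2r+2)$\\
no restriction & the two distributions & $\MMD^2/\sigma$ & $8$
\end{tabular}
\end{table}

Our normal approximation starts from the exchangeable-pair inequality of \citet{shao2019} and \citet{zhang2022}. Berry--Esseen bounds for degenerate U-statistics, which is the case arising under the null, are given by \citet{privault2022}, \citet{dobler2023} and \citet{liu2025}. The main new step under alternatives is a fourth-moment bound for the MMD witness function in terms of its own variance, however small that variance is. The use of log-characteristic functions in Theorem \ref{thm-cum} has a precedent in \citet{langmore2025}, who expanded the energy distance to fourth order in a large scale parameter.

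Throughout, $\|x\|$ is the Euclidean norm, $\|\cdot\|_s$ the $L^s$ norm and $\|\cdot\|_{\rm F}$ the Frobenius norm. We write $\|\cdot\|_{\op}$ for the operator norm of a matrix or of an integral kernel between $L^2$ spaces. The standard normal distribution function is $\Phi$, and $\dK(W)=\sup_x|P(W\le x)-\Phi(x)|$. Positive constants $c,C,p_0$ depend only on $K$ and $f$ below, and on $r$ and $\alpha$ when these appear. The symbol $\asymp$ means equality up to such constants. We always take $n,m\ge4$ and $p\ge p_0$.

\section{Preliminaries}
Let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_m$ be independent samples from distributions $P_1$ and $P_2$ on $\mathbb R^p$. We test $H_0:P_1=P_2$. Put
\[
n_1=n,\qquad n_2=m,\qquad n_*=\min(n,m),\qquad \varepsilon=n_*^{-1/2}+p^{-1/2}.
\]
The kernel is $k(x,y)=f(\|x-y\|^2/p)$; a constant factor in the bandwidth is absorbed into $f$. The population MMD and its unbiased estimator are
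\begin{align*}
\MMD^2&=E\{k(X_1,X_2)\}+E\{k(Y_1,Y_2)\}-2E\{k(X_1,Y_1)\},\\
\MMD^2_{n,m}&=\frac{1}{n(n-1)}\sum_{i\ne j}k(X_i,X_j)+\frac{1}{m(m-1)}\sum_{i\ne j}k(Y_i,Y_j)-\frac{2}{nm}\sum_{i,j}k(X_i,Y_j).
\end{align*}

The witness function is $w(x)=E\{k(x,X_1)\}-E\{k(x,Y_1)\}$. For $a,b\in\{1,2\}$ and independent $Z\sim P_a$, $Z'\sim P_b$, define
\begin{gather*}
\bar w_a(x)=w(x)-E\{w(Z)\},\qquad v_a=\var\{w(Z)\},\qquad \tau_{ab}=p^{-1}E\|Z-Z'\|^2,\\
H_{ab}(x,y)=k(x,y)-E\{k(x,Z')\}-E\{k(Z,y)\}+E\{k(Z,Z')\}.
\end{gather*}
Norms of $\bar w_a$ and $H_{ab}$ are taken under $P_a$ and $P_a\times P_b$. The Hoeffding decomposition is $\MMD^2_{n,m}-\MMD^2=L+Q$, with the uncorrelated parts
\begin{align*}
L&=\frac2n\sum_i\bar w_1(X_i)-\frac2m\sum_j\bar w_2(Y_j),\\
Q&=\frac{2}{n(n-1)}\sum_{i<j}H_{11}(X_i,X_j)+\frac{2}{m(m-1)}\sum_{i<j}H_{22}(Y_i,Y_j)-\frac2{nm}\sum_{i,j}H_{12}(X_i,Y_j).
\end{align*}
We write $\varsigma^2=\var(\MMD^2_{n,m})$ and $W=(L+Q)/\varsigma$.

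\section{Null and non-null central limit theorems}
\subsection{Assumptions}
Fix $K\ge1$. The distributions may change with $(n,m,p)$.

\begin{assumption}\label{a1}
$X_i=\Gamma_1U_i+\mu_1$ and $Y_j=\Gamma_2V_j+\mu_2$, where $\Gamma_a\in\mathbb R^{p\times q}$ and $q$ is arbitrary. The entries $U_i(k)$ and $V_j(k)$ are independent, with mean zero, variance one and eighth moment at most $K$.
\end{assumption}

\begin{assumption}\label{a2}
With $\Sigma_a=\Gamma_a\Gamma_a^\top$ and $\mu=\mu_1-\mu_2$, we have $\|\Sigma_a\|_{\op}\le K$, $\tr(\Sigma_a)\ge p/K$ and $\|\mu\|^2\le Kp$.
\end{assumption}

\begin{assumption}\label{a3}
The function $g(x)=f(x^2)$ is $C^3$ on $[0,\infty)$, its first three derivatives are bounded, and $f'$ has no zero in $(0,\infty)$.
\end{assumption}

These are the basic assumptions of \citet{yan2023}, without the balance of the sample sizes. We have made explicit that $f'$ does not vanish, which their normalization also needs. They imply $2/K\le\tau_{ab}\le3K$. The power analysis needs the statistic to estimate a squared distance.

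\begin{assumption}\label{a4}
$-f'$ is completely monotone on $(0,\infty)$.
\end{assumption}

By the theorem of \citet{schoenberg1938}, this says exactly that $\MMD^2\ge0$ for all distributions in all dimensions. Since $f'(\infty)=0$ under Assumption \ref{a3}, Bernstein's theorem gives a nonzero measure $\nu$ on $(0,\infty)$ with
\begin{equation}\label{eq-nu}
f(s)=f(0)-\int(1-e^{-ts})\,\nu(dt),\qquad \int\min(1,t)\,\nu(dt)<\infty.
\end{equation}
In particular $f'<0<f''$. For the Gaussian kernel $f(s)=e^{-s}$, the measure $\nu$ is a point mass. It has a density for the Laplace kernel $\exp(-s^{1/2})$, the rational quadratic kernels $(1+s)^{-\gamma}$ and the energy distance $-s^{1/2}$. All four satisfy Assumptions \ref{a3} and \ref{a4}.

The leading term of $\var(Q)$, called $\var(\Delta_{1,1})$ by \citet{yan2023}, is
\begin{equation}\label{eq-sigma}
\sigma^2=\frac8{p^2}\bigg\{\frac{f'(\tau_{11})^2\tr(\Sigma_1^2)}{n(n-1)}+\frac{f'(\tau_{22})^2\tr(\Sigma_2^2)}{m(m-1)}+\frac{2f'(\tau_{12})^2\tr(\Sigma_1\Sigma_2)}{nm}\bigg\}\asymp\frac1{n_*^2p}.
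\end{equation}
The order follows from $p/K^2\le\tr(\Sigma_a^2)\le K^2p$.

\subsection{A non-null CLT for all orders}
We measure the discrepancy in means and traces by
\[
D=\|\mu\|+p^{-1/2}|\tr(\Sigma_1-\Sigma_2)|,\qquad \theta_a=|\tau_{12}-\tau_{aa}|+(p^{-1}\mu^\top\Sigma_a\mu)^{1/2}.
\]
Put $\theta=\max(\theta_1,\theta_2)$, so that $\theta\le CDp^{-1/2}$. The nondegeneracy condition is the following.

\begin{assumption}\label{a5}
(a) Every entry $\xi$ of $U_1$ and $V_1$ satisfies $E(\xi^4)-1-\{E(\xi^3)\}^2\ge1/K$. (b) The nonzero eigenvalues of $\Sigma_1$ and $\Sigma_2$ are at least $1/K$.
\end{assumption}

The left side in (a) equals $\min_bE\{(\xi^2-1-b\xi)^2\}$, which vanishes only for two-point distributions. Part (b) allows singular covariance matrices. Neither part relates $P_1$ to $P_2$, or $n$ and $m$ to $p$.

\begin{theorem}\label{thm-clt}
Suppose Assumptions \ref{a1}--\ref{a3} hold.

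(i) $\dK(W)\le C\{n_*^{-1/2}+p^{-1/2}+\min(D,\,n_*^{1/2}\theta^2)\}$.

(ii) If also $f''$ has no zero in $(0,\infty)$ and Assumption \ref{a5} holds, then
\[
\sup_x\bigg|P\bigg[\frac{\MMD^2_{n,m}-\MMD^2}{\{\var(\MMD^2_{n,m})\}^{1/2}}\le x\bigg]-\Phi(x)\bigg|\le C(n_*^{-1/2}+p^{-1/2}).
\]
\end{theorem}

Part (ii) covers local alternatives, fixed alternatives and everything between them. Part (i) gives the same rate without Assumption \ref{a5} in two important cases. One is that of equal means and traces, which includes the null and all alternatives lying in higher moments. The other is $\theta^2=O(1/n_*)$. When $f''$ has no zero, the latter follows from the first-order part of Assumption 8 of \citet{yan2023} alone.

\begin{corollary}\label{cor-local}
Under Assumptions \ref{a1}--\ref{a3}, let $n_*,p\to\infty$. Then $Q/\sigma\to N(0,1)$ in distribution. Hence $(\MMD^2_{n,m}-\MMD^2)/\sigma\to N(0,1)$ whenever $\var(L)=o(\sigma^2)$. Under Assumption \ref{a4}, this holds whenever $n_*\MMD^2\to0$.
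\end{corollary}

The corollary contains Theorem 5 of \citet{yan2023}, because their hypotheses make the variance of everything except the degenerate term $\Delta_{1,1}$ of order $o(\sigma^2)$.

\subsection{Sharpness of the rate and of the assumptions}
\begin{proposition}\label{prop-rate}
Suppose $f$ satisfies Assumptions \ref{a3}--\ref{a4}, and let $n=m$.

(i) For every null distribution satisfying Assumptions \ref{a1}--\ref{a2}, $\liminf_{n\to\infty}\dK(W)\ge cp^{-1/2}$.

(ii) There are alternatives, indexed by $p$ and satisfying Assumptions \ref{a1}, \ref{a2} and \ref{a5} for some fixed $K$, such that $\liminf_{p\to\infty}\dK(W)\ge cn^{-1/2}$ for every $n$.
\end{proposition}

Thus neither term in Theorem \ref{thm-clt}(ii) can be replaced by one of smaller order. One might hope for a CLT under Assumptions \ref{a1}--\ref{a4} alone, but this is false.

\begin{proposition}\label{prop-fail}
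In each case below there is a sequence with $n_*,p\to\infty$, satisfying Assumptions \ref{a1}--\ref{a4} for some fixed $K$, along which $W$ does not converge to $N(0,1)$.

(i) The kernel is any one satisfying Assumptions \ref{a3}--\ref{a4}, Assumption \ref{a5}(b) holds, $n=m=p^4$, and $D$ tends to any prescribed $D_0>0$.

(ii) The kernel is Gaussian and Assumption \ref{a5}(a) holds.
\end{proposition}

In both constructions the witness function is essentially constant except on a rare event, so that $L$ has Poisson tails. Case (i) also shows that the sufficient condition $D\to0$ from Theorem \ref{thm-clt}(i) cannot be relaxed to $D\le D_0$.

\subsection{The test statistic}
Let $\hat\tau_{ab}$ be the average of $p^{-1}\|Z-Z'\|^2$ over distinct observations $Z$ from sample $a$ and $Z'$ from sample $b$. As in \citet{li2012}, estimate $\tr(\Sigma_a\Sigma_b)$ by the average of $\{(Z_1-Z_2)^\top(Z_3-Z_4)\}^2/4$ over distinct observations $Z_1,Z_2$ from sample $a$ and $Z_3,Z_4$ from sample $b$. Substituting these estimators in (\ref{eq-sigma}) defines $\hat\sigma^2$, which we set to one if some $\hat\tau_{ab}$ is zero. The test rejects when $\MMD^2_{n,m}>z_{1-\alpha}\hat\sigma$, where $\Phi(z_{1-\alpha})=1-\alpha$. It is the test of \citet{yan2023} with translation-invariant estimators of the traces.

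\begin{proposition}\label{prop-var}
Under Assumptions \ref{a1}--\ref{a3}, $P(|\hat\sigma/\sigma-1|>C\varepsilon)\le C\varepsilon^2$.
\end{proposition}

\subsection{The population MMD in terms of cumulants}
For $u\in\mathbb R^p$, let $\kappa_j(u)$ be the $j$th cumulant of $u^\top X_1$ minus that of $u^\top Y_1$. This is a homogeneous polynomial of degree $j$. With $G\sim N(0,I_p/p)$, put
\[
d_j=E\{\kappa_j(G)^2\}.
\]
Thus $d_j$ is the mean squared discrepancy of the $j$th cumulants along a random direction. For example,
\[
d_1=p^{-1}\|\mu\|^2,\qquad d_2=p^{-2}\big[2\|\Sigma_1-\Sigma_2\|_{\rm F}^2+\{\tr(\Sigma_1-\Sigma_2)\}^2\big].
\]
Let $\tau=(\tau_{11}+\tau_{22})/2$ and
\begin{equation}\label{eq-S}
S_r=\sum_{\substack{1\le j,l\le 2r\\ j+l\text{ even}}}\frac{(-1)^j\,2^{(j+l)/2}f^{((j+l)/2)}(\tau)}{j!\,l!}\,E\{\kappa_j(G)\kappa_l(G)\}.
\end{equation}
In particular $S_1=-2f'(\tau)d_1+f''(\tau)d_2$. Formula (\ref{eq-Snorm}) below shows that $S_r\ge0$ under Assumption \ref{a4}.

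\begin{theorem}\label{thm-cum}
Let $r\ge1$. Suppose Assumptions \ref{a1}--\ref{a4} hold and the entries of $U_1$ and $V_1$ have moments of order $2r+2$ at most $K$. Then:

(i) $|\MMD-S_r^{1/2}|\le C(S_r+p^{-1/2}S_r^{1/2}+p^{-r})$;

(ii) $\MMD^2+p^{-2r}\asymp S_r+p^{-2r}$;

(iii) $S_r\le C(d_1+\cdots+d_{2r})$, and $S_r\asymp d_1+\cdots+d_{2r}$ if the support of $\nu$ in $(0,\infty)$ has at least $r$ points.
\end{theorem}

If the first $2r$ moments of $P_1$ and $P_2$ agree, then $S_r=0$ and $\MMD^2\le Cp^{-2r}$. This is the bound in Lemma 2 of \citet{yan2023}, now without their Assumption 9 and with no relation imposed between $\Gamma_1$ and $\Gamma_2$. The theorem also provides lower bounds, and it applies when discrepancies of several orders are present together.

\section{Power analysis}
\subsection{One formula for all alternatives}
\begin{theorem}\label{thm-power}
Under Assumptions \ref{a1}--\ref{a4}, for every $\alpha\in(0,1)$,
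\[
\bigg|P(\MMD^2_{n,m}>z_{1-\alpha}\hat\sigma)-\Phi\bigg(-z_{1-\alpha}+\frac{\MMD^2}{\sigma}\bigg)\bigg|\le C(n_*^{-1/2}+p^{-1/2}).
\]
\end{theorem}

Assumption \ref{a5} is not needed, since $L$ can compete with $Q$ only when the power is already close to one. As $n_*,p\to\infty$ in any manner, the test is therefore consistent if and only if $n_*p^{1/2}\MMD^2\to\infty$.

\subsection{When is the power trivial, and when does it approach one?}
\begin{corollary}\label{cor-boundary}
Under the assumptions of Theorem \ref{thm-cum}, let $n_*\to\infty$ and $n_*=o(p^{2r-1/2})$. Then the power equals $\Phi(-z_{1-\alpha}+S_r/\sigma)+o(1)$. If the support of $\nu$ has at least $r$ points, then
\[
\text{power}\to\alpha\iff n_*p^{1/2}\sum_{j=1}^{2r}d_j\to0,\qquad
\text{power}\to1\iff n_*p^{1/2}\sum_{j=1}^{2r}d_j\to\infty.
\]
\end{corollary}

For the Laplace and rational quadratic kernels and the energy distance, the criterion holds for every $r$. The range of $n_*$ cannot be enlarged, as the next example shows.

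\begin{example}
Let the coordinates of $X_1$ be i.i.d.\ from one fixed distribution and those of $Y_1$ from another. Suppose both have variance one and $2r+4$ moments, and that their first $2r$ moments agree. Let $c_j$ be the difference of their $j$th cumulants, and suppose $(c_{2r+1},c_{2r+2})\ne(0,0)$. Then $\kappa_j(G)=c_j\sum_kG_k^j$, and Theorem \ref{thm-cum}(i) with $r+1$ in place of $r$ gives
\[
p^{2r}\MMD^2\to b_r=\frac{2^{2r+1}(4r+1)!!\,|f^{(2r+1)}(2)|}{\{(2r+1)!\}^2}\,c_{2r+1}^2+\frac{f^{(2r+2)}(2)}{\{(r+1)!\}^2}\,c_{2r+2}^2>0.
\]
If $p^{1/2-2r}nm/(n+m)\to\lambda\in[0,\infty]$ and $n_*,p\to\infty$, the power tends to $\Phi[-z_{1-\alpha}+\lambda b_r/\{8^{1/2}|f'(2)|\}]$ by Theorem \ref{thm-power}.
\end{example}

\section{Impact of the kernel on power}
By Theorem \ref{thm-cum}(iii), all our kernels have the same detection boundary when $n_*=o(p^{3/2})$, and they differ only in constants. Against differences of covariance matrices with equal means and traces, \citet{yan2023} found the Gaussian kernel best and the energy distance worst at bandwidth $p$. For larger samples this ranking can be reversed by a power of $p$, because cumulants of different orders can cancel when $\nu$ is a point mass.

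\begin{example}
Let $X_1$ have i.i.d.\ symmetric coordinates with variance one, eight moments and fourth cumulant $c_4\ne0$. Let $Y_1\sim N[0,\{1-c_4/(2p)\}I_p]$. Then $d_2+d_4\asymp p^{-2}$. By Theorem \ref{thm-cum} with $r=2$, the Laplace kernel and the energy distance have $\MMD^2\asymp p^{-2}$. For $f(s)=e^{-s}$, formula (\ref{eq-Snorm}) gives, with $z_k$ independent standard normal,
\[
S_2=e^{-\tau}c_4^2p^{-4}E\bigg[\bigg\{\sum_{k=1}^p\bigg(\frac{z_k^4}6-\frac{z_k^2}2\bigg)\bigg\}^2\bigg]=\frac76e^{-\tau}c_4^2p^{-3}.
\]
So the first two tests are consistent exactly when $n_*/p^{3/2}\to\infty$, and the Gaussian kernel test exactly when $n_*/p^{5/2}\to\infty$.
\end{example}

A sum of $r$ Gaussian kernels with distinct bandwidths of order $p$ has $r$ support points. It therefore has no such cancellation among the first $2r$ cumulants.

\section{Discussion}
We mention two questions that we have not settled. The construction for Proposition \ref{prop-fail}(ii) has $m$ much larger than $n$, and we do not know whether Assumption \ref{a5}(b) is needed for the CLT in balanced designs. Also, all our results concern bandwidths of order $p$. Smaller bandwidths put more weight on high cumulants and may lead to different boundaries.

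\begin{appendices}
\counterwithin{lemma}{section}

\section{Some useful results}
We use the following standard facts. If $U$ has entries as in Assumption \ref{a1}, then
\begin{equation}\label{eq-mom}
\|a^\top U\|_4\le C\|a\|,\qquad \|U^\top AU-\tr(A)\|_4\le C\|A\|_{\rm F},
\end{equation}
by Rosenthal's inequality and Lemma B.26 of \citet{bai2010}. Polynomials of bounded degree in a Gaussian vector have equivalent $L^s$ norms, with constants free of the dimension \citep[Chapter 5]{janson1997}. The first lemma is a weighted version of Lemma A.1 of \citet{yan2023}.

\begin{lemma}\label{lem-taylor}
Under Assumption \ref{a3}, $|f^{(i)}(t)|\le Ct^{-i/2}$ for $t\ge1/(2K)$ and $i=1,2,3$. For $t\ge1/K$, $s\ge0$ and $j=0,1,2$,
\[
\bigg|f(s)-\sum_{i=0}^j\frac{f^{(i)}(t)}{i!}(s-t)^i\bigg|\le C\bigg(\frac{|s-t|}{t^{1/2}}\bigg)^{j+1}.
\]
\end{lemma}
\begin{proof}
The derivative bounds follow by differentiating $f(t)=g(t^{1/2})$. They give the second claim for $s\ge t/2$ by Taylor's theorem. For $s<t/2$, we have $|f(s)-f(t)|\le Ct^{1/2}$, the term of order $i\ge1$ is at most $Ct^{i/2}$, and $|s-t|/t^{1/2}\ge t^{1/2}/2$.
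\end{proof}

\begin{lemma}\label{lem-be}
Let $Z_1,\ldots,Z_N$ be independent, and let $W=\sum_ig_i(Z_i)+\sum_{i<j}h_{ij}(Z_i,Z_j)$ have variance one. Suppose each $g_i$ has mean zero, and each $h_{ij}$ has mean zero in either argument when the other is fixed. Suppose there are $\omega_i\ge0$ with $\sum_i\omega_i^2\le1$ such that
\[
\|h_{ij}\|_4\le M\omega_i\omega_j,\qquad \|h_{ij}\|_{\op}\le M\lambda\omega_i\omega_j.
\]
Then $\dK(W)\le C\{(\sum_i\|g_i\|_4^4)^{1/2}+\max_i\omega_i+\lambda\}$, where $C$ depends only on $M$.
\end{lemma}
\begin{proof}
Put $h_{ji}(y,x)=h_{ij}(x,y)$. Let $Z_i'$ be independent copies of the $Z_i$, let $\zeta_i=(Z_i,Z_i')$, and set
\[
a_i=g_i(Z_i)-g_i(Z_i'),\qquad u_{ij}=h_{ij}(Z_i,Z_j)-h_{ij}(Z_i',Z_j),\qquad b_i=\sum_{j\ne i}u_{ij}.
\]
Write $\delta_i=a_i+b_i$, $\delta_i^\circ=a_i+b_i/2$ and $\varrho_i=(a_i^2+b_i^2)^{1/2}$.

\textbf{Part 1.} This part follows \citet{shao2019} and \citet{zhang2022}. Exchanging $Z_i$ and $Z_i'$ changes the signs of $a_i$ and $b_i$ and exchanges $W$ with $W-\delta_i$. Also $\sum_iE(\delta_i^\circ\mid Z_1,\ldots,Z_N)=W$. Hence, for Lipschitz $F$,
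\[
E\{WF(W)\}=\tfrac12\sum_iE[\delta_i^\circ\{F(W)-F(W-\delta_i)\}].
\]
In particular $E(\sum_i\delta_i^\circ\delta_i)=2$, while $E(\varrho_i\delta_i)=0$ by symmetry.

Let $F$ be the bounded solution of $F'(y)-yF(y)=1(y\le x)-\Phi(x)$. Then $F'=\chi_1-\chi_2$, where $\chi_1(y)=yF(y)$ and $\chi_2(y)=\Phi(x)-1(y\le x)$ are nondecreasing and bounded by one in absolute value \citep[Lemma 2.3]{chen2011}. We have
\[
P(W\le x)-\Phi(x)=E\Big\{F'(W)\Big(1-\tfrac12\sum_i\delta_i^\circ\delta_i\Big)\Big\}+\tfrac12\sum_iE\Big[\delta_i^\circ\Big\{\delta_iF'(W)-\int_{W-\delta_i}^WF'\Big\}\Big].
\]
For nondecreasing $\chi$ and any real $\delta$,
\[
0\le\delta\chi(W)-\int_{W-\delta}^W\chi\le\delta\{\chi(W)-\chi(W-\delta)\}.
\]
Since $|\delta_i^\circ|\le2\varrho_i$, the exchange bounds the second term by $2\sum_{l=1}^2E\{\chi_l(W)\sum_i\varrho_i\delta_i\}$ in absolute value. Therefore
\[
\dK(W)\le C\Big\{\sd\Big(\sum_i\delta_i^\circ\delta_i\Big)+\sd\Big(\sum_i\varrho_i\delta_i\Big)\Big\}.
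\]

\textbf{Part 2.} Both sums have the form $T=\sum_i\psi(a_i,b_i)$, where $\psi$ is positively homogeneous of degree two and smooth away from the origin. Thus $\nabla\psi$ is Lipschitz and vanishes at the origin. Put
\[
\alpha_i=\|a_i\|_2+\omega_i,\qquad \beta_i=\|a_i\|_4+\omega_i,\qquad B=\sum_i\beta_i^4.
\]
Then $\sum_i\alpha_i^2\le C$ and $B\le C(\sum_i\|g_i\|_4^4+\max_i\omega_i^2)$. It suffices to show $\var(T)\le C(B+\lambda^2)$.

Given $\zeta_i$, the $u_{ij}$ are independent and centered, so every partial sum of $b_i$ has $L^4$ norm at most $C\omega_i$. The variable $T_j=\sum_{i\ne j}\psi(a_i,b_i-u_{ij})$ does not involve $\zeta_j$. By the Efron--Stein inequality, $\var(T)\le\sum_jE\{(T-T_j)^2\}$. With $c_{ij}=\partial_b\psi(a_i,b_i-u_{ij})$,
\[
T-T_j=\psi(a_j,b_j)+\sum_{i\ne j}c_{ij}u_{ij}+O\Big(\sum_{i\ne j}u_{ij}^2\Big).
\]
The first and last terms have $L^2$ norm at most $C\beta_j^2$, so they contribute at most $CB$. Since $\|c_{ij}\|_4\le C\beta_i$, the diagonal terms in the square of the middle sum contribute at most $C\sum_{i,j}\beta_i^2\omega_i^2\omega_j^2\le CB$.

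Now let $i,k,j$ be distinct and put $\mathcal G=E(u_{ij}u_{kj}\mid\zeta_i,\zeta_k)$. As $c_{ij}$ and $c_{kj}$ do not involve $\zeta_j$, we have $E(c_{ij}c_{kj}u_{ij}u_{kj})=E(c_{ij}c_{kj}\mathcal G)$. The kernel $\mathcal G$ is a composition of two integral operators, so
\[
\|\mathcal G\|_{\op}\le C\lambda^2\omega_i\omega_k\omega_j^2,\qquad \|\mathcal G\|_2\le C\lambda\omega_i\omega_k\omega_j^2.
\]
Let $\tilde c_i=\partial_b\psi(a_i,b_i-u_{ij}-u_{ik})$ and $\tilde c_k=\partial_b\psi(a_k,b_k-u_{kj}-u_{ki})$. Given all $\zeta_l$ with $l\ne i,k$, these are functions of $\zeta_i$ and of $\zeta_k$ respectively. Hence $|E(\tilde c_i\tilde c_k\mathcal G)|\le C\|\mathcal G\|_{\op}\alpha_i\alpha_k$. Moreover $\|c_{ij}c_{kj}-\tilde c_i\tilde c_k\|_2\le C\omega_i\omega_k(\beta_i+\beta_k)$. Summing over $i,k,j$, the off-diagonal terms contribute at most
\[
C\lambda^2\Big(\sum_i\omega_i\alpha_i\Big)^2+C\lambda\sum_i\omega_i^2\beta_i\le C(\lambda^2+\lambda B^{1/2}),
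\]
where we used $\omega_i\le\beta_i$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem-lower}
Let $z_0,z_1,\ldots$ be independent standard normal, and let $W_\infty=bz_0+\sum_{l\ge1}\lambda_l(z_l^2-1)$ have variance one, with $\lambda_l\ge0$. If $W\to W_\infty$ in distribution, then $\liminf\dK(W)\ge c\sum_l\lambda_l^3$ for an absolute constant $c$.
\end{lemma}
\begin{proof}
For $0<u\le1$, the characteristic function of $W_\infty$ has modulus at least $e^{-u^2/2}$ and argument $-\frac12\sum_l\{2\lambda_lu-\arctan(2\lambda_lu)\}$. Since $2\sum_l\lambda_l^2\le1$, the argument lies between $-1$ and $-cu^3\sum_l\lambda_l^3$. Thus $E\{\sin(uW_\infty)\}\le-cu^3\sum_l\lambda_l^3$. Fix a smooth probability density $\chi$ with compact support in $(0,1)$, and let $\psi(x)=\int\sin(ux)\chi(u)\,du$. This is an odd Schwartz function, so $|E\{\psi(W)\}|\le\dK(W)\int|\psi'|$. Pass to the limit.
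\end{proof}

\section{Technical details}
\subsection{The degenerate part}
\begin{lemma}\label{lem-Q}
Under Assumptions \ref{a1}--\ref{a3},
\[
\|H_{ab}\|_4\le Cp^{-1/2},\quad \|H_{ab}\|_{\op}\le Cp^{-1},\quad \|H_{aa}\|_2\ge cp^{-1/2},\quad |\sd(Q)/\sigma-1|\le Cp^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\xi=p^{-1}\|Z-Z'\|^2-\tau_{ab}$. Applying (\ref{eq-mom}) to the stacked entries of the two vectors gives $\|\xi\|_4\le Cp^{-1/2}$. By Lemma \ref{lem-taylor}, $|k(Z,Z')-f(\tau_{ab})|\le C|\xi|$, which proves the first bound. The same lemma gives
\begin{equation}\label{eq-lin}
\|k(Z,Z')-f(\tau_{ab})-f'(\tau_{ab})\xi\|_2\le Cp^{-1}.
\end{equation}
Double centering yields
\[
H_{ab}(x,y)=-2p^{-1}f'(\tau_{ab})(x-\mu_a)^\top(y-\mu_b)+R_{ab}(x,y),\qquad \|R_{ab}\|_2\le Cp^{-1}.
\]
The bilinear term has operator norm at most $C/p$, and $\|R_{ab}\|_{\op}\le\|R_{ab}\|_2$. For $a=b$ the bilinear term has $L^2$ norm at least $cp^{-1/2}$. Finally, the bilinear terms contribute to $Q$ a variable of variance $\sigma^2$, and the $R_{ab}$ contribute one of variance at most $Cn_*^{-2}p^{-2}$.
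\end{proof}

\subsection{The fourth moment of the witness function}
\begin{lemma}\label{lem-w}
Under Assumptions \ref{a1}--\ref{a3}, for $a=1,2$, the function $\bar w_a$ is bounded, and
\[
\text{(i) }\ \|\bar w_a\|_4^4\le Cv_a(p^{-2}+D^2p^{-1}),\qquad \text{(ii) }\ \|\bar w_a\|_4^4\le C(v_a+\theta_a^4)p^{-2}.
\]
Under the assumptions of Theorem \ref{thm-clt}(ii), we also have (iii) $\|\bar w_a\|_4^4\le C(v_ap^{-2}+v_a^2)$.
\end{lemma}
\begin{proof}
By symmetry and translation invariance, take $a=1$ and $\mu_1=0$. Write $X=X_1=\Gamma_1U$.

\textbf{Part 1: a uniform approximation of $w$.} For $Z\sim P_b$, put
\[
A_b(x)=p^{-1}\{\|x-\mu_b\|^2+\tr(\Sigma_b)\}\ge1/K,\qquad \xi_b(x)=p^{-1}\|x-Z\|^2-A_b(x).
\]
Then $\xi_b(x)$ is centered, and $\|\xi_b(x)\|_4\le C\{A_b(x)/p\}^{1/2}$ by (\ref{eq-mom}). Let $r_b(x)=E\{k(x,Z)\}-f\{A_b(x)\}$ and $\Omega_b(x)=E\{\xi_b(x)^2\}$. Lemma \ref{lem-taylor} gives, for all $x$,
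\[
|r_b(x)|\le Cp^{-1},\qquad |r_b(x)-\tfrac12f''\{A_b(x)\}\Omega_b(x)|\le Cp^{-3/2}.
\]
We have
\[
p^2\Omega_b(x)=\var(\|Z-\mu_b\|^2)-4(x-\mu_b)^\top y_b+4(x-\mu_b)^\top\Sigma_b(x-\mu_b),
\]
where $y_b=\textup{cov}(Z,\|Z-\mu_b\|^2)$ has norm at most $Cp^{1/2}$ by the Cauchy--Schwarz inequality. So (\ref{eq-mom}) gives $E\{\Omega_b(X)\}\le Cp^{-1}$, $\sd\{\Omega_b(X)\}\le Cp^{-3/2}$ and $\sd\{A_b(X)\}\le Cp^{-1/2}$. Since $f''$ is bounded and Lipschitz on $[1/K,\infty)$, it follows that $\sd\{r_b(X)\}\le Cp^{-3/2}$. Thus $w_0=f(A_1)-f(A_2)$ satisfies
\begin{equation}\label{eq-w0}
\sup_x|w(x)-w_0(x)|\le Cp^{-1},\qquad \sd\{w(X)-w_0(X)\}\le Cp^{-3/2}.
\end{equation}

\textbf{Part 2: proof of (i) and (ii).} Set
\[
\beta=\tau_{12}-\tau_{11},\qquad e=p^{-1}\{\|X\|^2-\tr(\Sigma_1)\},\qquad \ell=2p^{-1}\mu^\top X.
\]
Then $A_1(X)=\tau_{11}+e$ and $A_2(X)=\tau_{12}+e+\ell$. Let $\mu'$ be the projection of $\mu$ on the range of $\Sigma_1$. As $|\ell|\le2\|\mu'\|\{A_1(X)/p\}^{1/2}$, Lemma \ref{lem-taylor} with $j=0$ and (\ref{eq-w0}) give
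\begin{equation}\label{eq-sup}
|w(X)|\le C(p^{-1}+|\beta|+p^{-1/2}\|\mu'\|)\quad\text{almost surely}.
\end{equation}
The right side is at most $C(p^{-1}+Dp^{-1/2})$, which proves boundedness and (i).

Next write $w_0=-(\beta+\ell)\,m(A_1,A_2)$, where $m(s,t)=\int_0^1f'\{s+u(t-s)\}\,du$. The function $m$ and its derivatives of order at most two are bounded on $[1/K,\infty)^2$, and $|\beta|\le C$. Expanding $m$ at $(\tau_{11},\tau_{12})$, with $w_*=f(\tau_{11})-f(\tau_{12})$, gives
\begin{gather}
|w_0(X)-w_*|\le C(|\ell|+|\beta e|),\label{eq-first}\\
|w_0(X)-w_*-w_{\rm lin}|\le C(|\ell|+|\beta e|)(|e|+|\ell|),\label{eq-second}
\end{gather}
where $w_{\rm lin}=\{f'(\tau_{11})-f'(\tau_{12})\}e-f'(\tau_{12})\ell$. By (\ref{eq-mom}),
\[
\|e\|_4+\|\ell\|_4\le Cp^{-1/2},\qquad \|\ell\|_4+\|\beta e\|_4\le C\theta_1p^{-1/2}.
\]
Hence $\bar w_0=w_0(X)-E\{w_0(X)\}$ has $\|\bar w_0\|_4\le C\theta_1p^{-1/2}$ by (\ref{eq-first}). By (\ref{eq-w0}), at every sample point either $|\bar w_1|\le C/p$ or $|\bar w_1|\le2|\bar w_0|$. So $\bar w_1^4\le Cp^{-2}\bar w_1^2+16\bar w_0^4$, which proves (ii).

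\textbf{Part 3: proof of (iii).} Let $B=\Gamma_1^\top\Gamma_1$ and $h=2\Gamma_1^\top\mu$. For real $c_1,c_2$,
\[
p(c_1e+c_2\ell)=c_1\sum_{k\ne l}B_{kl}U(k)U(l)+\sum_k[c_1B_{kk}\{U(k)^2-1\}+c_2h_kU(k)].
\]
The first sum and the summands of the second are uncorrelated. The covariance matrix of $U(k)^2$ and $U(k)$ has bounded trace, and its determinant is at least $1/K$ by Assumption \ref{a5}(a). Its eigenvalues are therefore at least $c$, and the variance of the display is at least $c(c_1^2\|B\|_{\rm F}^2+c_2^2\|h\|^2)$. Now $\|B\|_{\rm F}^2\ge p/K^2$, $|f'(\tau_{12})|\ge c$ and $|f'(\tau_{11})-f'(\tau_{12})|\ge c|\beta|$. Thus $\sd(w_{\rm lin})\ge c\theta_1p^{-1/2}$. By (\ref{eq-w0}) and (\ref{eq-second}),
\[
v_1^{1/2}\ge c\theta_1p^{-1/2}-C\theta_1p^{-1}-Cp^{-3/2}.
\]
So there is a constant $C_1$ such that $\theta_1\ge C_1/p$ implies $\theta_1^2/p\le Cv_1$, and then (iii) follows from (ii). If $\theta_1<C_1/p$, then $|\beta|\le C/p$, and Assumption \ref{a5}(b) gives $\|\mu'\|^2\le K\mu^\top\Sigma_1\mu\le C/p$. In this case (\ref{eq-sup}) yields $|\bar w_1|\le C/p$, which again proves (iii).
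\end{proof}

\subsection{The Fourier representation}
In this subsection Assumptions \ref{a1}--\ref{a4} hold. Put $G_t=(2t)^{1/2}G$, so that $E\{\exp(\mathrm{i}G_t^\top x)\}=\exp(-t\|x\|^2/p)$. Let $\pi,\pi'$ be signed measures with total mass zero, finite first moments and Fourier transforms $\hat\pi,\hat\pi'$. By (\ref{eq-nu}) and Fubini's theorem,
\begin{equation}\label{eq-form}
\langle\pi,\pi'\rangle:=\iint k\,d\pi\,d\pi'=\int E\{\hat\pi(G_t)\overline{\hat\pi'(G_t)}\}\,\nu(dt).
\end{equation}
The next bound is of a type familiar from minimax analyses of kernel tests; see, for example, \citet{hagrass2024}.

\begin{lemma}\label{lem-v}
$v_a\le Cp^{-1}\MMD^2$ for $a=1,2$.
\end{lemma}
\begin{proof}
Take $\pi=P_1-P_2$ and $d\pi'=\bar w_a\,dP_a$. Then $\langle\pi,\pi\rangle=\MMD^2$, $\langle\pi,\pi'\rangle=v_a$ and $\langle\pi',\pi'\rangle\le\|H_{aa}\|_{\op}v_a$. The form (\ref{eq-form}) is positive semidefinite, so the Cauchy--Schwarz inequality and Lemma \ref{lem-Q} give the claim.
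\end{proof}

For a function $F(t,G)$, let $\|F\|_\nu^2=\int E\{|F(t,G)|^2\}\,\nu(dt)$. Let $\phi_a$ be the characteristic function of $P_a$ evaluated at $G_t$, and put
\[
\Pi=\sum_{j=1}^{2r}\frac{\mathrm{i}^j(2t)^{j/2}}{j!}\kappa_j(G).
\]
We have $\int t^se^{-t\tau}\nu(dt)=(-1)^sf^{(s)}(\tau)$ for integers $s\ge1$, and $E\{\kappa_j(G)\kappa_l(G)\}=0$ for odd $j+l$. Therefore
\begin{equation}\label{eq-Snorm}
\MMD=\|\phi_1-\phi_2\|_\nu,\qquad S_r=\|e^{-t\tau/2}\Pi\|_\nu^2.
\end{equation}

Let $\gamma_{ak}$ be the columns of $\Gamma_a$. They satisfy $\|\gamma_{ak}\|^2\le K$ and $\sum_k\|\gamma_{ak}\|^2\le Kp$. For $j\ge2$, put $B_j=\sum_{a,k}|\gamma_{ak}^\top G_t|^j$. For fixed $t$ and $s\ge1$, Minkowski's inequality gives
\begin{equation}\label{eq-B}
\|B_j\|_s\le C_{j,s}\,t^{j/2}p^{1-j/2}.
\end{equation}
Under the assumptions of Theorem \ref{thm-cum} and for $2\le j\le2r+2$, we have $\kappa_j(u)=\sum_{a,k}c_{ak}(\gamma_{ak}^\top u)^j$, where the $c_{ak}$ are cumulants of the entries up to sign and $|c_{ak}|\le C$. Thus $d_j\le Cp^{2-j}$ by (\ref{eq-B}). For odd $j$, $\kappa_j(G)$ is centered, and the Gaussian Poincar\'e inequality gives
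\[
d_j\le p^{-1}E\|\nabla\kappa_j(G)\|^2\le Cp^{-1}\sum_{a,k}E\{(\gamma_{ak}^\top G)^{2j-2}\}\le Cp^{1-j}.
\]
Together with $d_1\le K$, these bounds show that
\begin{equation}\label{eq-dj}
d_{2s+1}+d_{2s+2}\le Cp^{-2s}\qquad(0\le s\le r).
\end{equation}

\section{Proofs of theorems, corollaries and propositions}
\begin{proof}[Proof of Theorem \ref{thm-clt}]
Apply Lemma \ref{lem-be} to the pooled sample, with $\omega_i=(n_*/2)^{1/2}/n_a$ for an observation in sample $a$. Then $\sum_i\omega_i^2\le1$ and $\max_i\omega_i\le n_*^{-1/2}$. By Lemma \ref{lem-Q}, $\varsigma^2\ge c(v_a/n_a+n_*^{-2}p^{-1})$, and the hypotheses of Lemma \ref{lem-be} hold with $M=C$ and $\lambda=p^{-1/2}$. Hence
\[
\dK(W)\le C(\varepsilon+\Lambda^{1/2}),\qquad \Lambda=\sum_{a=1}^2\frac{\|\bar w_a\|_4^4}{n_a^3\varsigma^4}.
\]
The lower bound on $\varsigma^2$ gives $n_a^3\varsigma^4\ge c\max(n_*v_a^2,\ v_ap^{-1},\ n_*^{-1}p^{-2})$. The three parts of Lemma \ref{lem-w} therefore bound $\Lambda$ by $C(p^{-1}+D^2)$, by $C(p^{-1}+n_*\theta^4)$ and by $C(p^{-1}+n_*^{-1})$, respectively.
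\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-local}]
The same application of Lemma \ref{lem-be} with $g_i=0$ gives $\dK\{Q/\sd(Q)\}\le C\varepsilon$, and $\sd(Q)/\sigma\to1$ by Lemma \ref{lem-Q}. Slutsky's theorem gives the second claim. The third follows because $\var(L)/\sigma^2\le Cn_*\MMD^2$ by Lemma \ref{lem-v}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rate}]
(i) Fix $p$. By the classical limit theorem for degenerate U-statistics \citep[Theorem 12]{gretton2012}, $W\to\sum_l\lambda_l(z_l^2-1)$, where the $\lambda_l$ are the eigenvalues of $H_{11}/(2^{1/2}\|H_{11}\|_2)$. By (\ref{eq-form}), the continuous kernel $H_{11}$ is positive semidefinite. Its trace is $f(0)-E\{k(X_1,X_2)\}\le C$. Lemma \ref{lem-Q} then gives $\sum_l\lambda_l\le Cp^{1/2}$, so that $\sum_l\lambda_l^3\ge(\sum_l\lambda_l^2)^2/\sum_l\lambda_l\ge cp^{-1/2}$. Apply Lemma \ref{lem-lower}.

(ii) Take $\Gamma_1=\Gamma_2=I_p$, $\mu_1=(p^{1/2},0,\ldots,0)^\top$ and $\mu_2=0$. Let $U_i(1)=(z_i^2-1)/2^{1/2}$, and let all other entries be standard normal. The assumptions hold, and $\tau_{12}=3$. Fix $n$. By (\ref{eq-lin}), up to an $L^2$ error $O(p^{-1/2})$, the variable $p^{1/2}(L+Q)$ is a sum of $p$ independent terms, one for each coordinate. The first term is
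\[
4|f'(3)|\,n^{-1}\sum_i\{U_i(1)-V_i(1)\},
\]
again up to $O(p^{-1/2})$. The others are i.i.d.\ multiples $p^{-1/2}$ of a fixed centered U-statistic of variance $O(n^{-1})$, so their sum has a normal limit. Thus $W$ converges to a variable as in Lemma \ref{lem-lower} with $\lambda_1=\cdots=\lambda_n\ge cn^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-fail}]
In each case we construct a sequence with
\begin{equation}\label{eq-poi}
\varsigma\le C\sigma,\qquad |L|/\sigma\ge cB-C-o_p(1),\qquad B\sim\textup{Binomial}(n,1/n).
\end{equation}
Suppose $W\to N(0,1)$. Since $Q/\sigma\to N(0,1)$ by Corollary \ref{cor-local}, we would have $\limsup P(|L|>x\sigma)\le4\exp(-cx^2)$ for all $x>0$. This contradicts (\ref{eq-poi}) for large $x$, because $\liminf P(B\ge j)\ge e^{-1}/j!$.

(i) Let all coordinates be independent and symmetric, and put $b=D_0p^{-1/2}$. Let every coordinate of $Y_1$ have absolute value $(1+b)^{1/2}$. Let every coordinate of $X_1$ have absolute value one, except that the first has absolute value $p^{1/2}$ with probability $1/n=p^{-4}$. The eighth moments are bounded, Assumptions \ref{a2} and \ref{a5}(b) hold, and $D\to D_0$.

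The function $w$ is invariant under sign changes of coordinates. Hence $w(Y_1)$ is constant and $w(X_1)$ takes two values. At the corresponding points, $A_1$ equals $2+O(p^{-1})$ and $3+O(p^{-1})$, and $A_2=A_1+b+O(p^{-4})$. By (\ref{eq-w0}), the two values differ by
\[
J=\{f'(2)-f'(3)\}b+O(p^{-1}),
\]
which has exact order $p^{-1/2}$. Thus $L=2J(B-1)/n$, where $B$ counts the observations with a large first coordinate. This proves (\ref{eq-poi}).

(ii) Put $e(x)=\exp(-x^2/p)$, so that $k(x,y)=\prod_je(x_j-y_j)$. Write $X=X_1$ and $Y=Y_1$.

For $j\ge3$, let $X(j)$ equal $\pm1$ with probability $1/12$ each and $0$ otherwise, and let $Y(j)\sim N(0,s)$. These coordinates are independent of each other and of the first two. Put
\[
a(x)=E[e\{x-X(3)\}],\qquad b(x)=E[e\{x-Y(3)\}]=(1+2s/p)^{-1/2}\exp\{-x^2/(p+2s)\}.
\]
Expanding in the cumulants of $\{x-X(3)\}^2$ gives
\[
\log a(0)=-\frac1{6p}+\frac5{72p^2}+O(p^{-3}),\qquad \log\frac{a(1)}{a(0)}=-\frac1p+\frac1{3p^2}-\frac5{18p^3}+O(p^{-4}).
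\]
Choose $s$ so that $b(1)/b(0)=a(1)/a(0)$. Then $s=1/6-1/(12p)+O(p^{-2})$ and $\log\{b(0)/a(0)\}=1/(24p^2)+O(p^{-3})$. Consequently there is $M_0>0$, with $M_0^2\to1/24$, such that almost surely
\[
\prod_{j\ge3}b\{X(j)\}=e^{M_0^2/p}\prod_{j\ge3}a\{X(j)\}.
\]

For a large integer $R$, let $\xi_1$ and $\xi_2$ be independent. With probability $R^{-8}$ each, they take the exceptional values $R$ and $-R$ respectively. Otherwise they are uniform on $\{0,\pm1\}$ and on $\{0,\pm3\}$. Set $X(1)=\xi_1+\xi_2$ and $X(2)=p^{1/2}\xi_1/R$. Let $Y(2)=M$ be constant, and let $P\{Y(1)=j\}=\pi_j$ for $|j|\le4$. Then $w(X)=u\{X(1),X(2)\}\prod_{j\ge3}a\{X(j)\}$, where the product lies in $[e^{-4},1]$ and
\[
u(x_1,x_2)=E[e\{x_1-X(1)\}e\{x_2-X(2)\}]-e^{M_0^2/p}e(x_2-M)\sum_{|j|\le4}\pi_je(x_1-j).
\]
We choose the nine free parameters $(\pi,M)$ so that $u$ vanishes at the nine points where neither $\xi_1$ nor $\xi_2$ is exceptional. For fixed $p$ and $R\to\infty$, these equations converge in $C^1$ to
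\[
\sum_{|j|\le4}\big\{1/9-e^{(M_0^2-M^2)/p}\pi_j\big\}e(i-j)=0\qquad(|i|\le4).
\]
The limiting system has the solution $\pi_j=1/9$, $M=M_0$. Its Jacobian there is invertible, since $M_0>0$ and the matrix $\{e(i-j)\}$ is positive definite. By the inverse function theorem, for all large $R$ there is a solution, and it tends to this one.

If exactly one of $\xi_1,\xi_2$ is exceptional, then $|X(1)|\ge R-3$, so $|u|\le3R^{-8}$ for large $R$. If both are exceptional, then $\{X(1),X(2)\}=(0,p^{1/2})$, and as $R\to\infty$,
\[
u(0,p^{1/2})\to e^{-1}\{1-\exp(2M_0p^{-1/2})\}\frac19\sum_{|j|\le4}e(j).
\]
This limit is negative and of exact order $p^{-1/2}$.

Now choose $R=R(p)\ge p$ large enough for these approximations, and put $n=R^{16}$ and $m=n^3$. Assumptions \ref{a1}, \ref{a2} and \ref{a5}(a) hold. The first two entries of $U_1$ are the standardized $\xi_1,\xi_2$, and the constant $Y(2)$ corresponds to a zero column of $\Gamma_2$.

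Split $w(X_i)$ according to whether one or both of $\xi_1,\xi_2$ are exceptional. The first part contributes to $L$ a variable of variance $O(R^{-8}n^{-2})=o(\sigma^2)$. The second sample contributes variance at most $4/m=o(\sigma^2)$. The remaining part of $\sum_iw(X_i)$ is a sum of $B\sim\textup{Binomial}(n,1/n)$ negative terms of exact order $p^{-1/2}$. Its mean is $O(p^{-1/2})$ and its variance is $O(p^{-1})$. This proves (\ref{eq-poi}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-var}]
We may assume $\varepsilon\le1/K$. The kernel of the unbiased U-statistic $\hat\tau_{ab}$ has variance at most $C/p$, so $\var(\hat\tau_{ab})\le C/(n_*p)$. The estimator of $p^{-1}\tr(\Sigma_a\Sigma_b)$ is also an unbiased U-statistic, and its kernel has bounded second moment. The conditional mean of that kernel given $Z_1$ is
\[
(2p)^{-1}\{(Z_1-\mu_a)^\top\Sigma_b(Z_1-\mu_a)+\tr(\Sigma_a\Sigma_b)\},
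\]
which has variance at most $C/p$ by (\ref{eq-mom}). The other arguments behave in the same way. By Hoeffding's variance formula, each of the six estimators has variance at most $C\{(n_*p)^{-1}+n_*^{-2}\}\le C\varepsilon^4$. By Chebyshev's inequality, all six are within $\varepsilon$ of their targets with probability at least $1-C\varepsilon^2$. On that event $|\hat\sigma^2-\sigma^2|\le C\varepsilon n_*^{-2}p^{-1}\le C\varepsilon\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cum}]
Take $\mu_2=0$. For fixed $t$, the norms $\|\cdot\|_s$ refer to $G$. By (\ref{eq-Snorm}),
\[
|\MMD-S_r^{1/2}|\le\|\phi_1-\phi_2-e^{-t\tau/2}\Pi\|_\nu.
\]
Let $t_0=p^{1/6}$ and $\mathcal E=\{B_3\le1\}$.

\textbf{Part 1: expansion on $\mathcal E$.} On $[-1,1]$, the characteristic function of each entry is within $1/2$ of one. Its principal logarithm therefore has bounded derivatives up to order $2r+2$. On $\mathcal E$ all $|\gamma_{ak}^\top G_t|\le1$, so $\phi_a=e^{\psi_a}$ with
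\begin{equation}\label{eq-psi}
|\psi_a-\mathrm{i}\mu_a^\top G_t+tG^\top\Sigma_aG|\le CB_3,\qquad |\psi_1-\psi_2-\Pi|\le C\{|\kappa_{2r+1}(G_t)|+B_{2r+2}\}.
\end{equation}
Let $\Theta=e^{-t\tau/2}+\sum_a\exp(-tG^\top\Sigma_aG)$. We have $E\{\exp(-8tG^\top\Sigma_aG)\}=\det(I+16t\Sigma_a/p)^{-1/2}$, so Assumption \ref{a2} gives $\|\Theta\|_8\le Ce^{-ct}$ for $t\le p$. Also $|\phi_a|\le C\Theta$ on $\mathcal E$.

\textbf{Part 2: the negligible regions.} For $t\le t_0$ we have $t^{3/2}p^{-1/2}\le\min(1,t)p^{-1/4}$. Markov's inequality with exponent $16r$ and (\ref{eq-B}) give
\[
P(\mathcal E^c)\le C\min(1,t)^2p^{-4r}.
\]
By (\ref{eq-dj}), $\|\Pi\|_4\le C(1+t)^r$. Hence, for $t\le t_0$,
\[
E(|\phi_1-\phi_2-e^{-t\tau/2}\Pi|^2;\,\mathcal E^c)\le C\min(1,t)p^{-2r}.
\]
Next, $E(|\phi_a|^2)=E\{\exp(-t\|Z-Z'\|^2/p)\}$ for independent $Z,Z'\sim P_a$, and this decreases in $t$. At $t=t_0$ it is at most $Ce^{-ct_0}+P(\mathcal E^c)\le Cp^{-2r}$. Also $e^{-t\tau}\|\Pi\|_2^2\le Cp^{-2r}$ for $t>t_0$. By (\ref{eq-nu}), the region $\{t>t_0\}\cup\mathcal E^c$ thus contributes at most $Cp^{-2r}$ to the squared norm.

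\textbf{Part 3: the main region.} Let $t\le t_0$. On $\mathcal E$, put $J=\int_0^1\exp\{u\psi_1+(1-u)\psi_2\}\,du$. Then
\[
\phi_1-\phi_2-e^{-t\tau/2}\Pi=(J-e^{-t\tau/2})\Pi+J(\psi_1-\psi_2-\Pi).
\]
We have $|J|\le C\Theta$ and $|J-e^{-t\tau/2}|\le C\Theta\max_a|\psi_a+t\tau/2|$. The variable $G^\top\Sigma_aG$ has mean $\tau/2\pm\tr(\Sigma_1-\Sigma_2)/(2p)$ and standard deviation at most $Cp^{-1/2}$. So (\ref{eq-B}) and (\ref{eq-psi}) give
\[
\|(\psi_a+t\tau/2)1_{\mathcal E}\|_8\le C(1+t)^{3/2}(1+D)p^{-1/2}.
\]
By (\ref{eq-B}), (\ref{eq-dj}) and (\ref{eq-psi}), $\|(\psi_1-\psi_2-\Pi)1_{\mathcal E}\|_4\le C(t^{r+1/2}+t^{r+1})p^{-r}$. Apply H\"older's inequality and $\|\Pi\|_4\le C\|\Pi\|_2$. After decreasing $c$, we obtain
\[
\|(\phi_1-\phi_2-e^{-t\tau/2}\Pi)1_{\mathcal E}\|_2\le Ce^{-ct}\{(1+D)p^{-1/2}\|\Pi\|_2+t^{1/2}p^{-r}\}.
\]

Consider the finite-dimensional span of $t^{1/2},t,\ldots,t^r$. On it, the seminorms $\{\int|F(t)|^2e^{-ut}\nu(dt)\}^{1/2}$, $u>0$, have a common null space and are therefore equivalent. Apply this to $\Pi$ for each value of $G$, and recall that $\tau\le2K$. This gives $\|e^{-ct}\Pi\|_\nu\le CS_r^{1/2}$. Combining with Part 2,
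\begin{equation}\label{eq-main}
|\MMD-S_r^{1/2}|\le C\{(1+D)p^{-1/2}S_r^{1/2}+p^{-r}\}.
\end{equation}

\textbf{Part 4: conclusion.} The formula for $S_1$, together with (\ref{eq-Snorm}) and (\ref{eq-dj}), gives
\begin{equation}\label{eq-S1}
cD^2/p\le S_1\le C(D^2+1)/p,\qquad |S_r^{1/2}-S_1^{1/2}|\le C/p.
\end{equation}
Substituting $Dp^{-1/2}\le C(S_r^{1/2}+p^{-1})$ in (\ref{eq-main}) proves (i).

Part (i) implies (ii) when $S_r\le c_0$, for a small constant $c_0$. If $S_r>c_0$, then $D^2/p\ge c$ by (\ref{eq-S1}). By (\ref{eq-lin}) and $f'<0<f''$,
\[
\MMD^2=\{f(\tau_{11})+f(\tau_{22})-2f(\tau)\}+2\{f(\tau)-f(\tau+\|\mu\|^2/p)\}+O(p^{-1})\ge cD^2/p-C/p.
\]
Both $\MMD^2$ and $S_r$ are at most $C$, so in this case both are of order one. This proves (ii).

The upper bound in (iii) follows from (\ref{eq-Snorm}). For the lower bound, fix $G$. The real part of $\Pi$ is $t$ times a polynomial in $t$ of degree at most $r-1$, and the imaginary part is $t^{1/2}$ times another such polynomial. Their coefficients are fixed nonzero multiples of $\kappa_1(G),\ldots,\kappa_{2r}(G)$. If $\nu$ has at least $r$ support points, then $\int|\Pi|^2e^{-2Kt}\nu(dt)$ is a positive definite quadratic form in these $2r$ real numbers. Hence it is at least $c\sum_j\kappa_j(G)^2$. Take expectations.
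\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-power}]
Put $\rho=\MMD^2/\sigma$ and $x_0=|z_{1-\alpha}|+1$. By Proposition \ref{prop-var} and the Lipschitz continuity of $\Phi$, it suffices to prove
\begin{equation}\label{eq-goal}
\sup_{|x|\le x_0}|P(\MMD^2_{n,m}>x\sigma)-\Phi(\rho-x)|\le C\varepsilon.
\end{equation}
Lemma \ref{lem-v} gives $\var(L)\le C\MMD^2/(n_*p)\le C\rho p^{-1/2}\sigma^2$. Together with Lemma \ref{lem-Q},
\begin{equation}\label{eq-ratio}
\varsigma^2\ge c\sigma^2,\qquad |\varsigma^2/\sigma^2-1|\le C(1+\rho)p^{-1/2}.
\end{equation}
If $\rho>p^{1/2}$, Chebyshev's inequality gives $P(\MMD^2_{n,m}\le x\sigma)\le C\varsigma^2/(\rho\sigma)^2\le C/p$. Also $1-\Phi(\rho-x)\le C/p$, so (\ref{eq-goal}) holds.

Let $\rho\le p^{1/2}$. Theorem \ref{thm-cum}(ii) with $r=1$ and (\ref{eq-S1}) give $D^2/p\le C(\MMD^2+p^{-2})$. If $\MMD^2\le p^{-2}$, then $D\le Cp^{-1/2}$. Otherwise
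\[
n_*^{1/2}\theta^2\le Cn_*^{1/2}\MMD^2\le C\rho(n_*p)^{-1/2}\le Cn_*^{-1/2}.
\]
In both cases Theorem \ref{thm-clt}(i) gives $\dK(W)\le C\varepsilon$. So the probability in (\ref{eq-goal}) is within $C\varepsilon$ of $\Phi(y\sigma/\varsigma)$, where $y=\rho-x$. By (\ref{eq-ratio}), $\varsigma\asymp\sigma$ and
\[
|\Phi(y\sigma/\varsigma)-\Phi(y)|\le C(1+\rho)p^{-1/2}|y|e^{-cy^2}\le Cp^{-1/2},
\]
because $\rho\le|y|+x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-boundary}]
The condition on $n_*$ means that $p^{-2r}=o(\sigma)$. By passing to subsequences, we may assume that $S_r/\sigma$ is bounded or tends to infinity. In the first case $S_r\to0$, and Theorem \ref{thm-cum}(i) gives $\MMD^2-S_r=o(\sigma)$. In the second case $\MMD^2/\sigma\to\infty$ by Theorem \ref{thm-cum}(ii). Theorem \ref{thm-power} now gives the power formula. The two equivalences follow from Theorem \ref{thm-cum}(iii) and (\ref{eq-sigma}).
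\end{proof}

\end{appendices}

\end{document}
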